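\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\calC{{\mathcal C}}
\newcommand\calF{{\mathcal F}}
\newcommand\calS{{\mathcal S}}
\newcommand\calT{{\mathcal T}}
\newcommand\calV{{\mathcal V}}
\newcommand\Int{\operatorname{int}}
\newcommand\bt{b^{\top}}

\begin{document}

\title{Traversing flows with prescribed boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Petronio presented generic flows on $3$-manifolds by means of stream-spines of punctured manifolds, up to sliding moves. We show that two arbitrary stream-spines are related by sliding moves if and only if they carry homotopic flows, and that a flow is carried by a stream-spine if and only if it has a concave tangency point or is a product. We deduce this from a description of the homotopy type of the space $\calT(b)$ of traversing flows with boundary value $b$, valid on every compact connected manifold of dimension at least $3$ and for every $b$, generic or not. If $\calT(b)$ is non-empty, then either its inclusion in the space of all nowhere-zero extensions of $b$ is a homotopy equivalence, or this inclusion is null-homotopic and $\calT(b)$ is weakly equivalent to a concordance space. The first case is characterized by two simple conditions on the tangential part of $b$.
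\end{abstract}

\noindent
The combinatorial study of nowhere-zero vector fields on $3$-manifolds goes back to the flow-spines of Ishii~\cite{Ishii} and to the branched spines of Benedetti and Petronio~\cite{LNM}. It was extended to fields with concave boundary in~\cite{BP}, and by Petronio~\cite{Pet} to \emph{generic flows}, whose tangency to the boundary may be concave, convex, or change from one type to the other. The presentation of~\cite{Pet} is obtained in two steps. First, \emph{stream-spines} up to \emph{sliding moves} encode the \emph{traversing} generic flows, those whose orbits are segments or points, up to homotopy through traversing flows. Second, any generic flow becomes traversing once a suitable ball is removed. The main theorem of~\cite{Pet} therefore concerns only the spines of punctured manifolds. For the other spines it does not say which flows they carry, or whether sliding equivalence is finer than homotopy.

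We answer both questions (Theorem~\ref{spine:thm}). Sliding equivalence coincides with homotopy on \emph{all} stream-spines, and a generic flow is carried by a stream-spine precisely when it has a concave point or is a product. So the puncture can be omitted whenever there is a single arc of concave tangency.

This is a statement about connected components of spaces of flows, and our main result (Theorem~\ref{main:thm}) determines the whole homotopy type of these spaces, in every dimension $n\geqslant3$ and with no genericity or orientability assumption. Fix the value $b$ of the field along the boundary. The traversing extensions of $b$ include into the nowhere-zero ones by a homotopy equivalence exactly when the tangential part of $b$ has no orbit inside the tangency locus, and has an orbit going from the region where $b$ points outwards to the region where it points inwards. If the first condition fails there is no traversing extension. If the second one fails the traversing extensions, when they exist, form a concordance space, which contracts to a point within the nowhere-zero ones. The theorem is false for $n=2$.

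To our knowledge, the earlier results that turn a homotopy of flows into sliding moves~\cite{Ishii,LNM,BP,Pet} all rely on a puncture; see~\cite{Ben,MST} for later developments of this calculus. Traversing flows in arbitrary dimension were studied by Katz~\cite{Katz1,Katz2}, who described their generic form, investigated which boundary stratifications they can have, and related convexity to the dynamics of the tangential part. If no boundary condition is imposed, traversing flows are the gradient-like fields of functions without critical points, and their flexibility is Phillips' submersion theorem~\cite{Phillips}, which gives no control on the boundary.

In the flexible case we intercept all the trapped orbits by small transverse discs, and we divert them to a place where the flow briefly leaves the manifold. Joining transverse discs by bands is the method used for normal sections in~\cite{Ishii,LNM}. The diversion has matched ends, like Wilson's plug~\cite{Wilson}; for plugs in families compare~\cite{PPP}. In the rigid case, the link with concordances is a variant of Cerf's description of pseudo-isotopies by functions without critical points~\cite{Cerf}, and the null-homotopy adapts Hopf's secant argument~\cite{Hopf}.

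\section{Boundary data and traversing flows}

In this section we introduce the spaces we will compare, we state the main result, and we prove two elementary lemmas.

\subsection{Boundary data}

Let $M$ be a smooth, compact, connected $n$-manifold with non-empty boundary. We fix a collar $\partial M\times[0,1]\subset M$ with second coordinate $\rho$, and we set
$$\widehat M=M\cup\big(\partial M\times(-\infty,0]\big),\qquad M_r=\widehat M\setminus\{\rho<r\}\quad(r<1).$$
So $M_0=M$, and each $M_r$ is compact and connected.

A \emph{flow} is a smooth nowhere-zero vector field. An \emph{orbit} of a flow on $M$ is a maximal integral curve in $M$; it may touch $\partial M$ or run along it. An orbit is \emph{complete} if it is defined for all real times. A flow is \emph{traversing} if each orbit is defined on a compact interval, possibly a point.

A \emph{boundary datum} is a smooth nowhere-zero section $b$ of $TM|_{\partial M}$. We write
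$$b=\bt+g\,\partial_\rho,$$
with $\bt$ tangent to $\partial M$. Following~\cite{Pet} we call $\{g>0\}$ the \emph{in-region} and $\{g<0\}$ the \emph{out-region}, and we denote by $\Gamma=\{g=0\}$ the \emph{tangency locus}, which here can be any closed set. We will use the following conditions:
\begin{itemize}
\item[(\textbf{B1})] No orbit of $\bt$ is contained in $\Gamma$;
\item[(\textbf{B2})] Some orbit of $\bt$ visits the out-region and, at a later time, the in-region.
\end{itemize}
The formula $\bt+g\,\partial_\rho$ also defines a flow $\hat b$ on $\partial M\times\R$, invariant under translation of $\rho$. Its orbits are the curves
\begin{equation}\label{orbit:eq}
\tau\mapsto\Big(c(\tau),\ r+\int_0^\tau g\circ c\Big),\qquad c\ \text{an orbit of}\ \bt,\quad r\in\R.
\end{equation}
A flow on $M$ is \emph{collared} if it equals $\hat b$ near $\partial M$, and in this case we extend it to $\widehat M$ by $\hat b$.

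\subsection{Spaces of flows}

Let $\calV(b)$ be the space of flows on $M$ equal to $b$ on $\partial M$, with the $C^\infty$ topology, and let $\calT(b)$ be the subspace of traversing ones. All families of flows will be continuous for this topology.

For a manifold $S$ without boundary we denote by $\calC(S)$ the group of compactly supported \emph{concordances} of $S$. These are the diffeomorphisms of $S\times\R$ which, for some compact $S'\subset S$ and some $R>0$, are the identity outside $S'\times[-R,\infty)$ and have the form $F_+\times\mathrm{id}$ on $S\times[R,\infty)$. We give $\calC(S)$ the direct limit topology with respect to $S'$ and $R$.

\begin{thm}\label{main:thm}
Let $n\geqslant3$, and let $b$ be any boundary datum with $\calV(b)\neq\emptyset$.
\begin{enumerate}
\item If \emph{(B1)} fails then $\calT(b)$ is empty.
\item If \emph{(B1)} and \emph{(B2)} hold then the inclusion $\calT(b)\to\calV(b)$ is a homotopy equivalence.
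\item If \emph{(B2)} fails and $\calT(b)\ne\emptyset$, then $\Int M\cong S\times\R$ for some manifold $S$ such that $\calT(b)$ is weakly homotopy equivalent to $\calC(S)$, and the inclusion $\calT(b)\to\calV(b)$ is homotopic to a constant map.
\end{enumerate}
Moreover $\calV(b)$ is disconnected. So if \emph{(B1)} or \emph{(B2)} fails, the inclusion is not even surjective on components.
\end{thm}

The first item is immediate, because an orbit of $\bt$ contained in $\Gamma$ is a complete orbit of every extension of $b$. The second one is proved in Section~\ref{flex:sec}, and the rest in Section~\ref{rigid:sec}. The theorem holds for every choice of the collar.

\subsection{Compactness and collaring}

\begin{lemma}\label{limit:lem}
Let $Q_1\supset Q_2\supset\cdots$ be compact subsets of $\widehat M$ with intersection $Q$, and let $v_k$ be vector fields converging to $v$ uniformly on $Q_1$. If each $Q_k$ contains an orbit segment of $v_k$ of duration at least $k$, then $Q$ contains a complete orbit of $v$.
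\end{lemma}

\begin{proof}
Parametrize the segments on intervals centred at $0$ and apply the Arzel\`a--Ascoli theorem.
\end{proof}

We will use the following consequences. A flow on $M$ with no complete orbit is traversing. Being traversing is a $C^0$-open condition, and the duration of the orbits of a traversing flow is bounded, locally uniformly in the flow. If no member of a compact family of flows on $\widehat M$ has a complete orbit in a compact set $Q$, the same holds for a neighbourhood of $Q$. Finally, under (B1), no orbit of a flow in $\calV(b)$ stays in $\partial M$ for an unbounded interval of time.

\begin{lemma}\label{collar:lem}
Let $(v_s)_{s\in K}$ be a family in $\calV(b)$, with $K$ metrizable, and suppose that $v_s$ is traversing for $s$ in a closed set $L\subset K$. Then the family is homotopic in $\calV(b)$, through families traversing over $L$, to one that equals $\hat b$ on $\{\rho\leqslant\delta(s)\}$, with $\delta$ positive and continuous. The homotopy does not change $v_s$ where it already equals $\hat b$.
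\end{lemma}

\begin{proof}
Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and consider for $\delta<1/2$ the fields
$$v_s+u\,\chi(\rho/\delta)\,(\hat b-v_s),\qquad u\in[0,1].$$
Since $\hat b-v_s$ vanishes on $\partial M$, their $C^0$-distance from $v_s$ is $O(\delta)$, locally uniformly in $s$. So near each point of $K$ there is a threshold such that, for all $\delta$ below it, these fields are nowhere zero, and traversing if $s\in L$. A partition of unity gives the function $\delta$.
\end{proof}

\section{Flexible boundary data}\label{flex:sec}

In this section we assume that $n\geqslant3$ and that $b$ satisfies (B1) and (B2). We will prove the following:

\begin{prop}\label{flex:prop}
Let $(v_s)_{s\in K}$ be a family in $\calV(b)$, with $K$ compact and metrizable, and suppose that $v_s$ is traversing for $s$ in a closed set $L\subset K$. Then there is a homotopy $(v_{s,u})$ in $\calV(b)$ with $v_{s,0}=v_s$, such that $v_{s,u}$ is traversing whenever $u=1$ or $s\in L$.
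\end{prop}

Taking $(K,L)=(D^k,\partial D^k)$ for all $k\geqslant0$, we see that $\calT(b)\to\calV(b)$ is a weak homotopy equivalence. Both spaces are open in an affine Fr\'echet space, so it is a homotopy equivalence~\cite{Palais}. This gives item~2 of Theorem~\ref{main:thm}.

\subsection{Transverse discs for a family}

We first intercept the orbits of the whole family by discs. Each disc serves only some of the parameters, but all the discs are disjoint in $M$.

\begin{lemma}\label{discs:lem}
Let $O\subset\Int M$ be open and $Q\subset O$ be compact. There exist finitely many pairwise disjoint, smooth, closed, cooriented $(n-1)$-discs $D_i\subset O$ and continuous functions $\theta_i:K\to[0,1]$, with supports $K_i$, such that:
\begin{itemize}
\item[(i)] For each $i$, some $1$-form on $M$ is positive on $v_s$ for all $s\in K_i$;
\item[(ii)] $v_s$ is positively transverse to $D_i$ for all $s\in K_i$;
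\item[(iii)] For all $s\in K$ and $x\in Q$ there is $i$ such that $\theta_i(s)=1$ and the orbit of $v_s$ through $x$ meets $D_i$.
\end{itemize}
\end{lemma}

\begin{proof}
We can cover $K\times Q$ by finitely many compact sets $C_j\times Q_j$ with the following properties. The set $Q_j$ lies in a coordinate domain $O_j\subset O$, with last coordinate $t_j$. The set $C_j$ lies in an open set $U_j\subset K$. For $s\in U_j$ we have $dt_j(v_s)>0$ on $O_j$, and a $1$-form depending only on $j$ is positive on $v_s$ throughout $M$. Fix a metric on $M$. By compactness there is $d>0$ such that, for every $j$ and $(s,x)\in C_j\times Q_j$, the orbit of $v_s$ through $x$ contains an arc in $O_j$ of diameter greater than $d$.

We now treat the indices $j$ one at a time, always using discs of diameter less than $d$. Let $E$ be the union of the discs constructed before stage $j$, and take $(s,x)\in C_j\times Q_j$. The components of $E$ have diameter less than $d$, so the orbit of $x$ contains a point of $O_j\setminus E$. Around this point choose a closed coordinate cylinder $\Delta\times I\subset O_j\setminus E$ of diameter less than $d$, with the interval $I$ so short that the orbit meets $\Int\Delta\times\{t\}$ for every $t\in I$. The same then holds for all $(s',x')$ near $(s,x)$, so finitely many cylinders suffice for $C_j\times Q_j$.

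In each of these cylinders we select one disc $\Delta\times\{t\}$, using different values of $t_j$ for different cylinders. The new discs are disjoint from each other and from $E$. We coorient them by $dt_j$, and we assign to all of them a function equal to $1$ on $C_j$ and supported in $U_j$.
\end{proof}

\subsection{The gate}

Condition (B2) enters the proof only through the next result. It provides, arbitrarily close to $\partial M$, a family of orbit segments whose ends stay inside $M$ while their middle part moves out of $M$.

\begin{lemma}\label{gate:lem}
For every $\delta\in(0,1)$ there exist an $(n-2)$-disc $Y\subset\partial M$, a time $\ell>0$ and numbers $0<r_0<r_1<r_2<r_3<\delta$ such that the flow of $\bt$ embeds $Y\times[0,\ell]$ in $\partial M$, and the following holds. For $y\in Y$ and $r\in[r_0,r_3]$, the orbit segment $\sigma(y,r)$ of $\hat b$ of duration $\ell$ starting at $(y,r)$:
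\begin{itemize}
\item[(i)] Lies in $\{|\rho|<\delta\}$ and has both ends in $\Int M$;
\item[(ii)] Is not contained in $M$ if $r\leqslant r_1$;
\item[(iii)] Is contained in $\Int M$ if $r\geqslant r_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c$ be an orbit segment of $\bt$ starting in the out-region and ending in the in-region, and let $G$ be the primitive of $g\circ c$ having minimum $0$. The minimum is not attained at the ends. Let $J$ be a component of $G^{-1}(0)$. Then $G'=0$ on $J$, so $c(J)\subset\Gamma$. If $c$ were not injective on $J$, then $\Gamma$ would contain a closed orbit, against (B1). Since $c$ is an immersion, it embeds a neighbourhood of $J$.

On both sides of $J$ there are points arbitrarily close to $J$ where $G>0$. After restricting $c$ and translating time, we can thus assume that $c$ is an embedding of $[0,\ell]$, that $0=\min G\leqslant\max G<\delta/2$, and that $G(0),G(\ell)\geqslant3\eta$ for some $\eta>0$.

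Take a disc $Y$ through $c(0)$ transverse to $\bt$, let $c_y$ be the orbit of $\bt$ starting at $y\in Y$, and set $G_y(\tau)=G(0)+\int_0^\tau g\circ c_y$. For small $Y$ the flow embeds $Y\times[0,\ell]$, and $|G_y-G|<\eta$. By~\eqref{orbit:eq}, along $\sigma(y,r)$ we have $\rho=r-G(0)+G_y$. All the conclusions follow by taking $r_0,r_1,r_2,r_3$ equal to $G(0)-2\eta$, $G(0)-\eta$, $G(0)+\eta$, $G(0)+2\eta$.
\end{proof}

\subsection{Joining the discs to the gate}

We now fix the setting for the proof of Proposition~\ref{flex:prop}. By Lemma~\ref{collar:lem} we can assume that all the $v_s$ equal $\hat b$ on a common collar, and we extend them to $\widehat M$. By Lemma~\ref{limit:lem} and (B1) there is $\delta\in(0,1/4)$ such that:
\begin{itemize}
\item[(a)] $v_s=\hat b$ on $\{\rho\leqslant4\delta\}$ for all $s\in K$;
\item[(b)] For $s\in L$, the flow $v_s$ has no complete orbit in $M_{-\delta}$;
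\item[(c)] $\hat b$ has no complete orbit in $\{|\rho|\leqslant3\delta\}$, so for all $s\in K$ every complete orbit of $v_s$ in $M_{-\delta}$ meets $M_{3\delta}$.
\end{itemize}
We apply Lemma~\ref{discs:lem} with $Q=M_{3\delta}$ and $O=\Int M_{2\delta}$, and Lemma~\ref{gate:lem} with this $\delta$. In the region $\{\rho\leqslant4\delta\}$, the hypersurface $Y\times\R$ is transverse to all the $v_s$. We call it the \emph{wall}.

We will need the one-dimensional case of Gromov's convex integration theorem (\cite{Gromov}, see also~\cite[Chapters 17 and 18]{EM}), which reads as follows. \emph{Let $X$ be a manifold and let $\Omega\subset TX$ be open, with each fibre $\Omega_x$ connected and having convex hull $T_xX$. Let $c$ be a smooth path in $X$, and suppose that along $c$ there is a field of vectors of $\Omega$ equal to $\dot c$ near the ends. Then $c$ can be $C^0$-approximated by smooth paths that coincide with $c$ near the ends and have velocity in $\Omega$.}

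\begin{lemma}\label{band:lem}
There exist pairwise disjoint, compact, connected hypersurfaces with boundary $W_i\subset\Int M$ such that:
\begin{itemize}
\item[(i)] $W_i$ is transverse to $v_s$ for all $s\in K_i$;
\item[(ii)] $W_i\cap\{\rho\leqslant2\delta\}$ is contained in $Y\times[r_0,2\delta]$;
\item[(iii)] $\Int W_i$ contains $D_i$, and $A_i=\Int W_i\cap\{\rho<r_1\}$ is non-empty.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\dim Y\geqslant1$, we can choose distinct points $y_i\in\Int Y$. Enlarge each $D_i$ slightly to a disc $D_i^+$ with the same transversality property. The open set $X=\Int M_{2\delta}\setminus\bigcup_jD_j$ is connected, because the $D_j$ are disjoint embedded discs. So there is a smooth path $c_i$ from $(y_i,2\delta)$ to a point of $\partial D_i$, with interior in $X$, that starts along $\{y_i\}\times\R$ and ends inside $D_i^+$, transversely to $\partial D_i$.

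Fix $i$ and call a covector \emph{positive} if it is positive on $v_s$ for all $s\in K_i$. Positive covectors form an open subset of $T^*M$ with convex fibres, and the fibres are non-empty by Lemma~\ref{discs:lem}(i). Let $\Omega$ be the set of non-zero vectors annihilated by some positive covector. Then $\Omega$ is open. Each $\Omega_x$ is a non-empty open symmetric cone, so its convex hull is $T_xM$. Moreover $\Omega_x$ is the image of a bundle over a convex set with fibres $\ker\alpha\setminus\{0\}$, so it is connected because $n\geqslant3$.

Choose along $c_i$ a field $\alpha$ of positive covectors which near the ends is conormal to the wall and to $D_i^+$. The bundle $\ker\alpha$ has rank at least $2$, so it has a nowhere-zero section equal to $\dot c_i$ near the ends. By convex integration we can then modify $c_i$ within $X$, away from its ends, so that $\dot c_i\in\Omega$ everywhere. Since $n\geqslant3$, a $C^1$-small perturbation makes the $c_i$ embedded and pairwise disjoint.

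Using a partition of unity we now choose $\alpha$ again along the new path, positive, conormal to the wall and to $D_i^+$ near the ends, and with $\alpha(\dot c_i)=0$. We thicken $c_i$ to an $(n-1)$-dimensional band tangent to $\ker\alpha$ along $c_i$ and contained, near its ends, in the wall and in $D_i^+$. The wall, the band and $D_i^+$ form a germ of hypersurface along the compact connected set
$$\big(\{y_i\}\times[r_1,2\delta]\big)\cup c_i\cup D_i.$$
These sets are pairwise disjoint, and we take as $W_i$ a thin compact connected neighbourhood of the $i$-th one in its hypersurface.
\end{proof}

\subsection{Diverting the complete orbits}

\begin{proof}[Proof of Proposition~\ref{flex:prop}]
We first thicken the $W_i$ to flow boxes, which are long at the gate and short elsewhere. For $0<\varepsilon<\ell$ take a smooth $\lambda:M\to[\varepsilon,\ell]$ equal to $\ell$ on $\{\rho\leqslant r_2\}$ and to $\varepsilon$ on $M_{r_3}$. Let $W(s)$ be the union of the $W_i$ such that $s\in K_i$. Denoting by $\phi_s^\tau$ the time-$\tau$ map of $v_s$ on $\widehat M$, we define
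$$\Psi_s:W(s)\times[0,1]\to\widehat M,\qquad\Psi_s(w,t)=\phi_s^{t\lambda(w)}(w).$$

We claim that, for $\varepsilon$ small enough, $\Psi_s$ is an embedding for all $s$. It is a local diffeomorphism by transversality, so we must check injectivity.
\begin{itemize}
\item Over $W(s)\cap M_{r_3}$ the segments have duration $\varepsilon$. Here $\Psi_s$ is injective for small $\varepsilon$, because the $W_i$ are disjoint compact transversals and the $K_i$ are compact.
\item Over $W(s)\cap\{\rho\leqslant2\delta\}$ the segments start on the wall and stay in $\{\rho<4\delta\}$, where $v_s=\hat b$. Here $\Psi_s$ is injective because, by~\eqref{orbit:eq} and Lemma~\ref{gate:lem}, the flow of $\hat b$ embeds $(Y\times\R)\times[0,\ell]$ in $\partial M\times\R$.
\item It remains to compare a segment starting in $\{\rho<r_3\}$ with one starting in $M_{2\delta}$. The former lies in $\{\rho<\delta\}$, and for small $\varepsilon$ the latter lies in $M_\delta$.
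\end{itemize}
The claim is proved. By Lemma~\ref{gate:lem}(i) and (iii), for small $\varepsilon$ the image of $\Psi_s$ lies in $\Int M_{-\delta}$, and $\Psi_s(W(s)\times\{0,1\})$ lies in $\Int M$. By compactness there is $\kappa\in(0,1/2)$ such that for all $s$
\begin{equation}\label{ends:eq}
\Psi_s\big(W(s)\times([0,\kappa]\cup[1-\kappa,1])\big)\subset\Int M.
\end{equation}

Since $W_i$ is connected and $D_i$ is a disc in its interior, there is an isotopy $(h_i^a)_{a\in[0,1]}$ of $W_i$, compactly supported in $\Int W_i$, with $h_i^0=\mathrm{id}$ and $h_i^1(D_i)\subset A_i$. Take a smooth $\beta:[0,1]\to[0,1]$ equal to $0$ near the ends and to $1$ on $[\kappa,1-\kappa]$. For $u\in[0,1]$ define a diffeomorphism $H_{s,u}$ of $W(s)\times[0,1]$ by
$$H_{s,u}(w,t)=\big(h_i^{\,u\theta_i(s)\beta(t)}(w),\,t\big),\qquad w\in W_i.$$
It is the identity near the boundary, so $\Psi_s\circ H_{s,u}\circ\Psi_s^{-1}$ extends by the identity to a diffeomorphism $\Phi_{s,u}$ of $M_{-\delta}$. Note that $\Phi_{s,u}$ need not preserve $M$.

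In the coordinates given by $\Psi_s$ we have $v_s=\lambda(w)^{-1}\partial_t$. We set
$$v_{s,u}=\lambda(w)^{-1}\,(H_{s,u})_*\partial_t$$
on the image of $\Psi_s$, and $v_{s,u}=v_s$ elsewhere. This is a flow, and $v_{s,0}=v_s$. It depends continuously on $(s,u)$, because the change made in the $i$-th box is continuous on $K_i$ and vanishes where $\theta_i$ does. For $t\in[\kappa,1-\kappa]$ we have $(H_{s,u})_*\partial_t=\partial_t$, so by~\eqref{ends:eq} the flow $v_{s,u}$ differs from $v_s$ only in $\Int M$. Its restriction to $M$ therefore belongs to $\calV(b)$.

By construction $v_{s,u}$ is a positive multiple of $(\Phi_{s,u})_*v_s$. So the complete orbits of $v_{s,u}$ in $M_{-\delta}$ are the images under $\Phi_{s,u}$ of those of $v_s$. If $s\in L$ there is none by (b), so $v_{s,u}$ is traversing on $M$.

Finally, let $s\in K$ be arbitrary and let $\gamma$ be a complete orbit of $v_s$ in $M_{-\delta}$. By (c) and Lemma~\ref{discs:lem}(iii), it contains a point $w\in D_i$ for some $i$ with $\theta_i(s)=1$. Then $\gamma$ contains $\Psi_s(\{w\}\times[0,1])$, so
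$$\Phi_{s,1}(\gamma)\supset\Psi_s\big(\{w'\}\times[\kappa,1-\kappa]\big),\qquad w'=h_i^1(w)\in A_i.$$
By Lemma~\ref{gate:lem}(ii) the segment $\Psi_s(\{w'\}\times[0,1])$ leaves $M$, and by~\eqref{ends:eq} it does so for some $t\in[\kappa,1-\kappa]$. Hence $\Phi_{s,1}(\gamma)$ is not contained in $M$. This shows that $v_{s,1}$ has no complete orbit in $M$, so it is traversing.
\end{proof}

\subsection{Varying the boundary datum}

The homotopies of~\cite{Pet} preserve the tangency pattern rather than the datum $b$, so we record a version of our result in which $b$ may vary.

\begin{cor}\label{moving:cor}
Let $n\geqslant3$, let $(K,L)$ be a finite CW pair, and let $(v_s)_{s\in K}$ be a family of flows on $M$, traversing for $s\in L$, whose boundary data $b_s$ all satisfy \emph{(B1)} and \emph{(B2)}. Then there is a homotopy $v_{s,u}\in\calV(b_s)$, constant for $s\in L$, from $(v_s)$ to a family of traversing flows.
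\end{cor}

\begin{proof}
Let $\Xi$ be the space of paths $(\xi_u)_{u\in[0,1]}$ of vector fields vanishing on $\partial M$, with $\xi_0=0$. Let $E\subset K\times\Xi$ consist of the pairs $(s,\xi)$ such that $v_s+\xi_u$ is a flow for all $u$, and is traversing for $u=1$. Since $E$ is open, the projection $E\to K$ is a microfibration, namely it has the homotopy lifting property for discs during a short initial time. Its fibre over $s$ is a homotopy fibre of $\calT(b_s)\to\calV(b_s)$, so it is weakly contractible. By a lemma of Weiss~\cite[Lemma 2.2]{Weiss}, a microfibration with weakly contractible fibres is a Serre fibration. The section $s\mapsto(s,0)$ over $L$ therefore extends to $K$.
\end{proof}

\section{Rigid boundary data}\label{rigid:sec}

In this section we complete the proof of Theorem~\ref{main:thm}. In the first two subsections we assume that (B2) fails and that $\calT(b)\neq\emptyset$. Then (B1) holds, and by Lemma~\ref{collar:lem} we can fix a collared $v_0\in\calT(b)$.

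\subsection{Product structure and concordances}

\begin{lemma}\label{graze:lem}
If an orbit segment of a collared flow on $M$ has both ends in $\Int M$, then it lies in $\Int M$.
\end{lemma}

\begin{proof}
Otherwise take a component of the set of times at which the segment is on $\partial M$, and enlarge it slightly to an interval whose ends are mapped to $\Int M$. On this interval the segment has the form~\eqref{orbit:eq}, and $\rho$ is positive, then zero, then positive. So $g\circ c$ takes a negative value and later a positive one, which is (B2).
\end{proof}

Choose a positive function $\mu$ on $\Int M$ such that $\mu v_0$ generates an action of $\R$ on $\Int M$. The action is free, since $v_0$ has no closed orbit. To see that it is proper, consider a sequence of orbit segments whose ends converge in $\Int M$. Their $v_0$-durations are bounded, so a subsequence converges uniformly to an orbit segment, which lies in $\Int M$ by Lemma~\ref{graze:lem}. Along this subsequence $\mu$ is bounded below, so the $\mu v_0$-durations are bounded too.

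The orbit space is therefore a manifold $S$, and $\Int M\to S$ is a principal $\R$-bundle. Such a bundle is trivial, so we can identify
$$\Int M=S\times\R,\qquad\mu v_0=\partial_t.$$
The map $v\mapsto w=\mu v$ is a bijection from the collared flows on $M$ to the flows on $S\times\R$ that equal $\partial_t$ outside a compact set.

\begin{lemma}\label{escape:lem}
A collared flow $v$ is traversing if and only if, along every orbit of $w=\mu v$, the coordinate $t$ tends to $\pm\infty$ as time tends to $\pm\infty$.
\end{lemma}

\begin{proof}
Take a compact set $Q=S'\times[-R,R]$ whose interior contains the support of $w-\partial_t$. If $v$ is traversing, an orbit of $w$ spends a bounded time in $Q$. It can enter $Q$ only through $t=-R$ and leave it only through $t=R$, and outside $Q$ it is vertical. This gives one implication.

Conversely, assume the condition on $w$, and suppose that $v$ has a complete orbit. By (B1) this orbit meets $\Int M$ at arbitrarily large positive and negative times, so it lies in $\Int M$ by Lemma~\ref{graze:lem}. From some time on it is outside $Q$, where $v=v_0$. Then $v_0$ has an orbit of infinite duration, a contradiction.
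\end{proof}

\begin{prop}\label{conc:prop}
$\calT(b)$ is weakly homotopy equivalent to $\calC(S)$.
\end{prop}

\begin{proof}
By Lemma~\ref{collar:lem} we can replace $\calT(b)$ by the space of collared traversing flows, with the direct limit topology with respect to the width of the collar. For such a flow $v$, let $\phi^\tau$ be the time-$\tau$ map of $w=\mu v$, and set
$$F(x,t)=\phi^{t+R}(x,-R),$$
which is independent of $R$ for large $R$. By Lemma~\ref{escape:lem} every orbit of $w$ crosses $S\times\{-R\}$ exactly once, so $F$ is a diffeomorphism of $S\times\R$. It is the identity outside some $S'\times[-R,\infty)$, and for large $t$ it has the form
$$F(x,t)=\big(F_+(x),\,t+a(x)\big)$$
with $a$ compactly supported. By the same lemma every diffeomorphism of this type comes from exactly one $v$, given by $\mu v=F_*\partial_t$. This bijection preserves compact families in both directions.

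The group $\calC(S)$ is given by the condition $a=0$. Let $\zeta(t)$ be a smooth function equal to $0$ for $t\leqslant0$ and to $1$ for $t\geqslant1$, and let $T_a$ be the time-one map of $a(x)\zeta(t)\partial_t$. Then $F\circ T_{ua}^{-1}$, for $u\in[0,1]$, deforms any compact family into $\calC(S)$ and leaves $\calC(S)$ fixed.
\end{proof}

\subsection{Contraction by secants}

\begin{prop}\label{null:prop}
The inclusion $\calT(b)\to\calV(b)$ is homotopic to the constant map with value $v_0$.
\end{prop}

\begin{proof}
Fix a metric on $S$, and a smooth $\chi:S\times S\to[0,1]$ equal to $1$ near the diagonal and supported in a neighbourhood of it where $\exp_x^{-1}(x')$ is defined and smooth. For $p=(x,t)$ and $p'=(x',t')$ define a tangent vector at $p$ by
$$Z(p,p')=\chi(x,x')\big(\exp_x^{-1}(x')+(t'-t)\partial_t\big)+\big(1-\chi(x,x')\big)\partial_t.$$
If $x'=x$ then $Z=(t'-t)\partial_t$. If $x'\neq x$ then either $Z=\partial_t$ or $Z$ has a non-zero component along $S$. So $Z$ vanishes only for $p'=p$, and it is a negative multiple of $\partial_t$ only if $t'<t$. Moreover the differential of $Z(p,\cdot)$ at $p$ is the identity.

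By Lemma~\ref{collar:lem} with $K=L=\calT(b)$, it is enough to contract a family of traversing flows $v$ that are collared with locally uniform width. With $w=\mu v$ and $\phi^\tau$ as above, set $w^0=w$ and
$$w^\tau(p)=\frac1\tau\,Z\big(p,\phi^\tau(p)\big)\qquad(\tau>0).$$
This field is nowhere zero, because $w$ has no closed orbit. If $w=\partial_t$ outside $Q=S'\times[-R,R]$, then $w^\tau=\partial_t$ outside $S'\times[-R-\tau,R]$. By Taylor's formula $w^\tau$ depends continuously on $(v,\tau)$ in the $C^\infty$ topology, also at $\tau=0$.

The time an orbit of $w$ spends in $Q$ is bounded locally uniformly in $v$, and outside $Q$ we have $dt(w)=1$. So for $\tau$ larger than a locally uniform threshold we have $t(\phi^\tau(p))>t(p)$ for all $p$. A partition of unity gives such a $\tau=\tau(v)$ depending continuously on $v$. Then $w^{\tau(v)}$ is nowhere a negative multiple of $\partial_t$, so the linear homotopy from it to $\partial_t$ has no zeros.

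All the fields we have used equal $\partial_t$ outside a locally uniform compact set. Dividing them by $\mu$ we get the required homotopy in $\calV(b)$.
\end{proof}

\subsection{Sharpness}

Propositions~\ref{conc:prop} and~\ref{null:prop} give item~3 of Theorem~\ref{main:thm}. The proof of the theorem is completed by the next fact, a standard application of framed bordism (compare~\cite{Kos}).

\begin{lemma}
If $n\geqslant3$, then for every $b$ the space $\calV(b)$ is empty or disconnected.
\end{lemma}

\begin{proof}
Fix $v_0\in\calV(b)$. Join it to $v\in\calV(b)$ by a generic path of vector fields equal to $b$ on $\partial M$ but allowed to vanish. The zeros form a closed $1$-manifold $C\subset\Int M\times(0,1)$, and the derivative identifies its normal bundle with the pull-back of $TM$. So $TC\oplus TM\cong TM\oplus\R$ along $C$, and adding a fixed complement of $TM$ we get a stable framing of $C$. Two such paths are joined by a generic two-parameter family, whose zeros give a framed bordism. Hence the class of $C$ in the stable stem $\pi_1^s=\Z/2$ depends only on the component of $v$, and it is $0$ for $v=v_0$.

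Now modify $v_0$, in a ball where it is constant, by an element of $\pi_n(S^{n-1})$. By the Pontryagin construction the invariant of the new flow is the stable class of this element. It is non-zero for the $(n-3)$-fold suspension of the Hopf map.
\end{proof}

\begin{rem}
For an orientable surface $S$ the group $\calC(S)$ is weakly contractible by theorems of Hatcher~\cite{H76,H83}. So on an orientable $3$-manifold $\calT(b)$ is always empty, contractible, or equivalent to $\calV(b)$. On the other hand $\calC(S)$ is disconnected if $S$ is a torus of dimension at least $6$, by~\cite{HW}. On $S\times[0,1]$, with $b=\partial_t$, there are then traversing flows that are homotopic in $\calV(b)$ but not in $\calT(b)$.
\end{rem}

\begin{rem}
Item~2 of Theorem~\ref{main:thm} fails for $n=2$. On $(\R/\Z)\times[0,1]$ let $b$ be the unit vector of angle $\pi/2$ along the lower circle and of angle $\theta(x)\in(-\pi/2,\pi)$ along the upper one, where $\theta$ has exactly two zeros, both simple. Then (B1) and (B2) hold. The angle of any $v\in\calV(b)$ lifts to a real function equal to $\pi/2$ on the lower circle and to $\theta+2\pi k$ on the upper one. The integer $k$ is constant on the components of $\calV(b)$, and it takes all values.

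If $v$ is traversing, follow an orbit from the lower circle until it first meets the upper one, and lift it to an embedded arc $\gamma:[0,1]\to\R\times[0,1]$. The direction of $\gamma(\tau')-\gamma(\tau)$ extends continuously to the triangle $0\leqslant\tau\leqslant\tau'\leqslant1$. It is the direction of $v$ on the diagonal, and it lies in the closed upper half-plane on the other two sides. So the lifted angle at $\gamma(1)$ belongs to $[0,\pi]$, which forces $k=0$.
\end{rem}

\section{Combinatorial presentation without punctures}

In this section we apply Theorem~\ref{main:thm} to the calculus of stream-spines. We work in the smooth setting of the 2012 arXiv version of~\cite{Pet}, and we use its numbering.

\subsection{Streams and stream-spines}

Let $M$ be oriented and $3$-dimensional. A flow is \emph{generic} if $0$ is a regular value of $g$ and of the function $dg(\bt)$ on $\Gamma$. A point of $\Gamma$ is \emph{concave}, \emph{convex} or a \emph{transition} point according as $dg(\bt)$ is positive, negative or zero there. The resulting partition of $\partial M$ is the \emph{configuration} of the flow. We denote by $\calF$ the set of generic flows on compact, connected, oriented $3$-manifolds, up to oriented diffeomorphism and homotopy with fixed configuration.

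A \emph{stream} is a traversing generic flow whose tangent orbits are in general position. This means that an orbit through a transition point has no other tangency, that any other orbit has at most two, and that if there are two then the holonomy along the orbit makes the two arcs of $\Gamma$ transverse. The set $\calF_0$ consists of the streams, up to oriented diffeomorphism and homotopy with fixed configuration through traversing flows.

A \emph{stream-spine} is a compact connected $2$-polyhedron made of regions, triple lines, single (boundary) lines, vertices where four triple lines meet, and spikes where a triple line turns into a single one. It has a screw-orientation along the triple lines, compatible at the vertices, and its regions are oriented so that the three germs at a triple line do not all induce the same orientation on it. The set of stream-spines up to isomorphism is denoted by $\calS_0$. The \emph{sliding moves} are the $0\leftrightarrow2$, $2\leftrightarrow3$ and spike-sliding moves of~\cite[Section~2.2]{Pet}. We will use the following result.

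\begin{thm}[{\cite[Propositions 1.2 and 1.3, Theorem 2.3]{Pet}}]\label{Pet:thm}
Each stream-spine thickens to a $3$-manifold with a stream, whose concave lines correspond to the triple lines. The resulting map $\varphi_0:\calS_0\to\calF_0$ is onto, and its fibres are the equivalence classes under the sliding moves.
\end{thm}

A stream-spine without triple lines is a compact connected oriented surface $\Sigma$. It carries the \emph{product flow}, namely $\partial_t$ on $\{(x,t)\in\Sigma\times\R:\ t^2\leqslant f(x)\}$, where $f$ is positive on $\Int\Sigma$ and vanishes to first order on $\partial\Sigma$. The in-region of this flow is a copy of $\Int\Sigma$.

\subsection{Sliding moves and homotopy}

Let $\psi:\calS_0\to\calF$ be the composition of $\varphi_0$ with the natural map $\calF_0\to\calF$. No ball is attached in this definition.

\begin{thm}\label{spine:thm}
For any two stream-spines $P_0$ and $P_1$, we have $\psi(P_0)=\psi(P_1)$ if and only if $P_0$ and $P_1$ are related by sliding moves. The image of $\psi$ consists of the classes having at least one concave point and of the classes of the product flows.
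\end{thm}

\begin{proof}
A generic flow satisfies (B1), because $\bt$ is non-zero on $\Gamma$ and is tangent to $\Gamma$ at finitely many points only. If it has a concave point then it satisfies (B2), because at this point $\bt$ crosses $\Gamma$ from the out-region to the in-region.

Sliding moves preserve $\psi$ by Theorem~\ref{Pet:thm}. Conversely, suppose that $\psi(P_0)=\psi(P_1)$. We can then assume that the streams $v_0$ and $v_1$ carried by $P_0$ and $P_1$ are defined on the same manifold and joined by a homotopy $(v_s)$ with fixed configuration. If there is a concave point, we apply Corollary~\ref{moving:cor} with $K=[0,1]$ and $L=\{0,1\}$. We get a path of traversing flows from $v_0$ to $v_1$ having at each time the same boundary datum as $v_s$. So $\varphi_0(P_0)=\varphi_0(P_1)$, and Theorem~\ref{Pet:thm} provides the moves. If there is no concave point, then $P_0$ and $P_1$ are compact oriented surfaces with interior diffeomorphic to the common in-region, so they are isomorphic.

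We turn to the image of $\psi$. As just noted, a stream-spine carries either a flow with a concave point or a product flow, and all product flows occur. Let $v$ be a generic flow with a concave point. By Theorem~\ref{main:thm} it is homotopic, relative to $\partial M$, to a traversing flow. Between two consecutive tangencies an orbit of this flow runs in $\Int M$, where its holonomy can be perturbed freely. On a local transversal, the concave lines project to curves and the transition points to points. So by transversality a generic small perturbation fixed on $\partial M$ is a stream (compare~\cite[Theorem 3.5]{Katz2}). By Theorem~\ref{Pet:thm} the class of $v$ is in the image of $\psi$.
\end{proof}

\subsection{Punctures and gluing}

We conclude by explaining the r\^ole of the puncture, which is only to enforce (B2). Let $M$ be compact and connected, of any dimension $n\geqslant3$, and now possibly closed. Let $b$ be a boundary datum satisfying (B1). Take a round ball $B$ in a chart of $\Int M$ and a constant non-zero field $e$ in this chart. On $N=M\setminus\Int B$ let $b'$ be the datum given by $b$ on $\partial M$ and by $e$ on $\partial B$.

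\begin{cor}
The space $\calT(b')$ of traversing flows on $N$ is weakly homotopy equivalent to the fibre over $e$ of the fibration $\calV(b)\to\R^n\setminus\{0\}$ given by evaluation at the centre of $B$. In particular, filling in $B$ induces bijections $\pi_k(\calT(b'))\to\pi_k(\calV(b))$ for $0\leqslant k\leqslant n-3$.
\end{cor}

\begin{proof}
On $\partial B$ the tangential part of $e$ crosses the equator transversely, from the hemisphere where $e$ leaves $N$ to that where it enters $N$. So $b'$ satisfies (B1) and (B2), and $\calT(b')\simeq\calV(b')$. The interpolation of Lemma~\ref{collar:lem}, applied with $e$ in place of $\hat b$, shows that $\calV(b')$ is weakly equivalent to the space of flows in $\calV(b)$ equal to $e$ near $B$. The same interpolation near the centre, followed by a radial expansion, shows that the fibre is also weakly equivalent to this space. The last assertion holds because $\R^n\setminus\{0\}$ is $(n-2)$-connected.
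\end{proof}

For $n=3$ and $k=0$ this is the topological content of the main theorem of~\cite{Pet} (Theorem~3.1 there), which is thus extended to all dimensions, to non-generic boundary data, and to families.

\begin{rem}
In~\cite[Remark 3.4]{Pet} generic flows are glued along boundary components, with a view to a TQFT. The gluing matches concave points with convex ones, so flows with only concave tangency cannot be glued along a surface that meets $\Gamma$. If the surface contains both concave and convex points, for instance if it contains a transition point, then Theorem~\ref{spine:thm} applies on both sides of it. Every connected cobordism having such a boundary component is therefore carried by a stream-spine of the cobordism itself, unique up to sliding moves.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ben} R.~Benedetti, \emph{Ideal triangulations of $3$-manifolds up to decorated transit equivalences}, arXiv:1903.12540.

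\bibitem{LNM} R.~Benedetti, C.~Petronio, \emph{Branched standard spines of $3$-manifolds}, Lecture Notes in Math. 1653, Springer, 1997.

\bibitem{BP} R.~Benedetti, C.~Petronio, \emph{Combed $3$-manifolds with concave boundary, framed links, and pseudo-Legendrian links}, J. Knot Theory Ramifications 10 (2001), 1--35.

\bibitem{Cerf} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

\bibitem{EM} Y.~Eliashberg, N.~Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem{Gromov} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{H76} A.~Hatcher, \emph{Homeomorphisms of sufficiently large $P^2$-irreducible $3$-manifolds}, Topology 15 (1976), 343--347.

\bibitem{H83} A.~Hatcher, \emph{A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$}, Ann. of Math. 117 (1983), 553--607.

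\bibitem{HW} A.~Hatcher, J.~Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque 6, 1973.

\bibitem{Hopf} H.~Hopf, \emph{\"Uber die Drehung der Tangenten und Sehnen ebener Kurven}, Compositio Math. 2 (1935), 50--62.

\bibitem{Ishii} I.~Ishii, \emph{Moves for flow-spines and topological invariants of $3$-manifolds}, Tokyo J. Math. 15 (1992), 297--312.

\bibitem{Katz1} G.~Katz, \emph{Stratified convexity \& concavity of gradient flows on manifolds with boundary}, arXiv:1406.6907.

\bibitem{Katz2} G.~Katz, \emph{Traversally generic \& versal vector flows: semi-algebraic models of tangency to the boundary}, arXiv:1407.1345.

\bibitem{Kos} U.~Koschorke, \emph{Vector fields and other vector bundle morphisms -- a singularity approach}, Lecture Notes in Math. 847, Springer, 1981.

\bibitem{MST} K.~Muramatsu, S.~Suzuki, K.~Taguchi, \emph{On Matveev-Piergallini moves for branched spines}, arXiv:2405.18743.

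\bibitem{Palais} R.~S.~Palais, \emph{Homotopy theory of infinite dimensional manifolds}, Topology 5 (1966), 1--16.

\bibitem{PPP} D.~Peralta-Salas, \'A.~del Pino, F.~Presas, \emph{Foliated vector fields without periodic orbits}, arXiv:1412.0123.

\bibitem{Pet} C.~Petronio, \emph{Generic flows on $3$-manifolds}, Kyoto J. Math. 55 (2015), 143--167; arXiv:1211.6445.

\bibitem{Phillips} A.~Phillips, \emph{Submersions of open manifolds}, Topology 6 (1967), 171--206.

\bibitem{Weiss} M.~Weiss, \emph{What does the classifying space of a category classify?}, Homology Homotopy Appl. 7 (2005), 185--195.

\bibitem{Wilson} F.~W.~Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. 84 (1966), 529--536.

\end{thebibliography}

\end{document}
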